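\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An HI space failing the invariant subspace property]
{A Hereditarily Indecomposable Banach Space Failing the Invariant Subspace Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hereditarily Indecomposable Banach space with separable dual on which a quasinilpotent, strictly singular operator has no non-trivial closed invariant subspace. The method also gives an operator without such subspaces on every separable non-reflexive Banach space isomorphic to its square.
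\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

One of the oldest questions about operators on Banach spaces is the invariant subspace problem. A separable infinite dimensional Banach space has the \emph{invariant subspace property} (ISP) if every bounded linear operator on it has a closed invariant subspace other than zero and the whole space. P. Enflo \cite{E} and C.J. Read showed that this property can fail, and that it fails for $\ell_1$ \cite{R1}. On the other hand, compact operators have invariant subspaces by the theorem of N. Aronszajn and K.T. Smith \cite{AS}. By V.I. Lomonosov's theorem \cite{L}, so does every polynomially compact operator on a complex space. This suggested looking for the ISP among spaces with few operators. The decisive examples of that kind are the Hereditarily Indecomposable (HI) spaces of W.T. Gowers and B. Maurey \cite{GM}, in which no two infinite dimensional closed subspaces form a topological direct sum. On a complex HI space, each operator differs from a multiple of the identity by a strictly singular operator \cite{GM}.

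G. Androulakis and K. Beanland \cite{AB} constructed an HI space which is asymptotic $\ell_2$. Among their motives was the hope that an HI space with good additional structure would have only compact strictly singular operators, and hence the ISP. Several HI spaces with the ISP have since been found. On the space of S.A. Argyros and R. Haydon \cite{AH} every operator is scalar-plus-compact. On the spaces of M. Tarbard \cite{T} every operator is polynomially compact. Argyros and P. Motakis \cite{AM} built a reflexive HI space all of whose infinite dimensional closed subspaces have the ISP, by making the product of any three strictly singular operators compact.

In each of these cases the invariant subspaces come from compactness. Read \cite{R3} showed that strict singularity cannot take its place, but his space is a direct sum of James spaces and is far from HI. He observed that operators on the spaces of Gowers and Maurey might still have invariant subspaces for some other reason. To our knowledge it has remained open whether the HI property is itself such a reason, that is, whether every separable HI space has the ISP.

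We fix some terminology. The scalars are real or complex throughout. An operator is \emph{transitive} if it has no non-trivial closed invariant subspace. It is \emph{strictly singular} if it is not bounded below on any infinite dimensional subspace. A \emph{Markushevich basis} is a countable biorthogonal system whose vectors span a dense subspace and whose functionals separate points. We write $x^*\otimes y$ for the operator $x\mapsto x^*(x)y$. For finite sets $E,F\subset\N$, the notation $E<F$ means $\max E<\min F$.

Our main result answers the question above in the negative.

\begin{thm}\label{thm:main}
There is a Hereditarily Indecomposable Banach space $X$ with separable dual and the following property. For every sequence $(\alpha_n)$ of positive numbers there is a transitive, quasinilpotent, strictly singular operator $T$ on $X$ with $\|T^n\|\le\alpha_n$ for all $n\ge1$.
\end{thm}

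Thus Lomonosov's theorem is sharp even on HI spaces. One compact power forces an invariant subspace, but no rate of decay of the powers does.

Our second result goes in the converse direction: the ISP does restrict the supply of operators on a non-reflexive space.

\begin{thm}\label{thm:square}
Let $Y$ be a separable Banach space with a non-reflexive complemented subspace $W$ such that $W$ is isomorphic to $W\oplus W$. Then $Y$ carries a transitive quasinilpotent operator.
\end{thm}

The closest earlier result is due to S. Grivaux and M. Roginskaya \cite{GR}. They treat separable spaces containing a complemented $\ell_p$-sum or $c_0$-sum of infinitely many copies of a non-reflexive space with a Schauder basis, and for those they also exclude non-trivial closed invariant subsets. Theorem \ref{thm:square} assumes no copy of $\ell_p$ or $c_0$ and no approximation property.

Both theorems rest on a sufficient condition for the existence of a transitive operator, Theorem \ref{thm:crit}. The operator is of Read's type. From \cite{R1} we take the identification of basis vectors with polynomials, the alternation of two kinds of intervals, and the order in which the accuracies recur. Quasinilpotent examples first appeared in \cite{R2}. From \cite{R3} we take the idea of a James-type norm which weakens at each step of a shift. The role of non-reflexivity in these constructions was isolated in \cite{GR}. Our argument proceeds by small perturbations of nilpotent operators and needs only a Markushevich basis. It uses no decomposition of the space, which is why it applies to an HI space.

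The space $X$ is a diagonal space in the sense of Argyros and V. Felouzis \cite{AF}, whose method goes back to \cite{DFJP}. The estimates showing that it is HI follow the scheme of Th. Schlumprecht \cite{S} and of Gowers and Maurey, as developed in \cite{AT}. We give them in full.

Finally we state what is not settled here. The space $X$ is not reflexive, and Theorem \ref{thm:crit} never applies to a reflexive space. We do not know whether a reflexive HI space, such as the one in \cite{AB}, can fail the ISP. Very recent preprints (see \cite{P1}, \cite{P2}) give transitive operators on Hilbert space and on reflexive $L^p$ spaces. We do not use them. A transitive operator on Hilbert space is not compact, so it is bounded below on a copy of $\ell_2$ and cannot factor through an HI space.

\section{The Construction of the Space $X$}\label{sec2}

We define a sequence of seminorms, join them in a Gowers--Maurey type sum $Z$, and take for $X$ the diagonal of $Z$. Section \ref{sec3} shows that $X^*$ is separable, Section \ref{sec4} that $X$ is HI, and Section \ref{sec5} that $X$ carries a transitive operator.

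Call a scalar \emph{rational} if its real and imaginary parts are rational. Let $\U$ be the group of rational scalars of modulus one. It is dense in the group of all scalars of modulus one. Put
\[
\theta_i=\tfrac14+2^{-i-2}\qquad(i\ge0),
\]
so that $\frac12=\theta_0>\theta_1>\dots>\frac14$. Let
\[
\Gamma=\{(r,i,k):r\ge1,\ 0\le i<r,\ k\ge1\},\qquad
\Gamma_t=\{(r,i,k)\in\Gamma:r\le t\},
\]
and let $(e_\gamma)$ be the unit vectors of $c_{00}(\Gamma)$. A pair $(r,i)$ with $0\le i<r$ is called a \emph{row}. For a function $x$ on $\Gamma$ and an interval $I\subset\N$ write $x(r,i,I)=\sum_{k\in I}x(r,i,k)$.

\begin{defn}\label{def:levels}
For $t\ge1$ let $G_t$ be the set of functionals
\[
x\mapsto\theta_i^t\sum_{l=1}^d\zeta_l\,x(r,i,I_l),
\]
where $(r,i)$ is a row with $r\le t$, $d\le4^t$, $\zeta_l\in\U$, and $I_1,\dots,I_d$ are pairwise disjoint finite intervals. Set $|x|_t=\sup_{g\in G_t}|g(x)|$.
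\end{defn}

Then $|\cdot|_t$ is a norm on $c_{00}(\Gamma_t)$. Let $Z_0$ be the space of finitely supported sequences $u=(u_t)_{t\ge1}$ with $u_t\in c_{00}(\Gamma_t)$. We call $t$ a \emph{level}. The space $Z_0$ acts on itself by coordinatewise pairing, and we regard $G_t$ as a subset of $Z_0$ supported at level $t$.

For $u\in Z_0$ let $\supp u=\{t:u_t\ne0\}$, let $\ran u$ be the smallest interval containing $\supp u$, and put $\|u\|_1=\sum_t|u_t|_t$. For an interval $E$, let $Eu$ be the restriction of $u$ to the levels in $E$. We write $u<v$ if $\supp u<\supp v$. A \emph{block sequence} is a sequence $u_1<u_2<\cdots$ of non-zero elements of $Z_0$.

We now fix the parameters. Let $n_0=1$ and, for $j\ge1$,
\begin{equation}\label{eq:par}
m_j=2^{2^{j+1}},\qquad\tau_j=2^{j+2},\qquad
K_j=(4n_{j-1})^{\tau_j},\qquad n_j=m_j^2\,n_{j-1}K_j.
\end{equation}
Thus $m_1=16$ and $m_{j+1}=m_j^2=2^{\tau_j}$.

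Consider the countable set of tuples
\[
s=\bigl(j,(g_1,E_1),\dots,(g_d,E_d)\bigr),
\]
where $j$ is odd, $d\ge0$, each $g_l\in Z_0$ has rational coordinates, and $E_1<\dots<E_d$ are non-empty finite intervals. Fix an injection $\sigma$ of this set into the positive even integers such that $\sigma$ increases when a tuple is extended and
\begin{equation}\label{eq:sigma}
m_{\sigma(s)}\ge n_j^2,\qquad m_{\sigma(s)}\ge24\max E_d\quad\text{if }d\ge1.
\end{equation}

\begin{defn}\label{def:N}
Let $\NC_0=\bigcup_tG_t\cup\{0\}$. Let $(\NC_j)_{j\ge1}$ be the smallest sequence of subsets of $Z_0$ such that, with $\NC=\bigcup_{j\ge0}\NC_j$, the following hold.
\begin{enumerate}
\item If $g\in\NC_j$, $\zeta\in\U$ and $E$ is an interval, then $\zeta Eg\in\NC_j$.
\item If $j$ is even, $d\le n_j$ and $g_1<\dots<g_d$ belong to $\NC$, then $m_j^{-1}\sum_{l=1}^dg_l\in\NC_j$.
\item If $j$ is odd and $(g_l,E_l)_{l=1}^d$ is $j$-special, then $m_j^{-1}\sum_{l=1}^dg_l\in\NC_j$.
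\end{enumerate}
Here $(g_l,E_l)_{l=1}^d$ is \emph{$j$-special} if $d\le n_j$, the $E_l$ are successive non-empty finite intervals, $\supp g_l\subset E_l$, and
\[
g_l\in\NC_{\sigma(j,(g_1,E_1),\dots,(g_{l-1},E_{l-1}))}\qquad(1\le l\le d).
\]
Let $Z$ be the completion of $Z_0$ under the norm $\|u\|=\sup_{g\in\NC}|g(u)|$.
\end{defn}

The following facts follow from the definition by induction.

\begin{rem}\label{rem:basic}
\begin{enumerate}
\item For $j\ge1$, every $g\in\NC_j$ has the form $m_j^{-1}\sum_{l=1}^dg_l$ with $d\le n_j$ and $g_1<\dots<g_d$ in $\NC$. If $j$ is odd, then $g=\zeta m_j^{-1}E\sum_lh_l$ for some $\zeta\in\U$, some interval $E$ and some $j$-special sequence $(h_l,F_l)_l$.
\item We have $\max_t|u_t|_t\le\|u\|\le\|u\|_1$, and $|g(u)|\le\|u\|_1/m_j$ for $g\in\NC_j$, $j\ge1$.
\item We have $\|Eu\|\le\|u\|$ for every interval $E$. In particular the projections $P_t$ onto the first $t$ levels converge pointwise to the identity of $Z$.
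\item If $j$ is even, $d\le n_j$ and $u_1<\dots<u_d$, then $\|\sum_lu_l\|\ge m_j^{-1}\sum_l\|u_l\|$.
\end{enumerate}
\end{rem}

Since $|e_\gamma|_t\le2^{-t}$, we have $\sum_t|x|_t<\infty$ for $x\in c_{00}(\Gamma)$. We may therefore identify $x$ with the element of $Z$ whose component at level $t$ is $x|_{\Gamma_t}$.

\begin{defn}
The space $X$ is the closure of $c_{00}(\Gamma)$ in $Z$.
\end{defn}

The functionals in $G_t$ extend to $X$ by continuity, and the component of $x\in X$ at level $t$ has norm $|x|_t=\sup_{g\in G_t}|g(x)|$. Hence
\begin{equation}\label{eq:sandwich}
\sup_t|x|_t\le\|x\|\le\sum_t|x|_t\qquad(x\in X).
\end{equation}

\begin{rem}\label{rem:coord}
\begin{enumerate}
\item For every finite interval $I$ we have $|x(r,i,I)|\le4^r|x|_r\le4^r\|x\|$. So the coordinates $x(r,i,k)$ are defined and continuous on $X$. By density, the series $\sum_kx(r,i,k)$ converges for every $x\in X$, and its sum is a continuous functional.
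\item If all coordinates of $x\in X$ vanish, then $|x|_t=0$ for all $t$, and so $x=0$. Thus $(e_\gamma)$ is a Markushevich basis of $X$. Moreover $\|e_\gamma\|\le1$.
\end{enumerate}
\end{rem}

\section{Preliminary Estimates}\label{sec3}

We first show that no infinite dimensional subspace of $X$ is normed by finitely many levels. This is where the inequality $4\theta_i>1$ is used.

\begin{lem}\label{lem:thin}
Let $Y$ be an infinite dimensional subspace of $X$, let $t_0\in\N$ and let $\vp>0$. Then there is $y\in Y$ with $\|y\|=1$ and $\|P_{t_0}y\|<\vp$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the finite set of rows $(r,i)$ with $r\le t_0$. Put
\[
\rho(y)=\sup\{|y(r,i,I)|:(r,i)\in\mathcal R,\ I\text{ a finite interval}\}.
\]
Then $\|P_{t_0}y\|\le\sum_{t\le t_0}4^t\rho(y)$. If the lemma fails, there is thus a constant $A$ with $\|y\|\le A\rho(y)$ on $Y$.

Using Remark \ref{rem:coord}(1), choose inductively $y_l\in Y$ with $\rho(y_l)=1$ and integers $0=k_0<k_1<\cdots$ such that, for every $(r,i)\in\mathcal R$,
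\begin{itemize}
\item[(a)] $y_l(r,i,k)=0$ for $k\le k_{l-1}$, and $\sum_ky_l(r,i,k)=0$;
\item[(b)] $|y_l(r,i,I)|\le2^{-l-2}$ for every interval $I\subset(k_l,\infty)$, finite or infinite.
\end{itemize}
This is possible because (a) consists of finitely many linear conditions.

Let $y=y_1+\dots+y_L$. Fix a row in $\mathcal R$ and an integer $k$, say $k_{l-1}<k\le k_l$. The partial sum up to $k$ of $y_{l'}$ in this row is zero for $l'>l$. It has modulus at most $1$ for $l'=l$. For $l'<l$ it has modulus at most $2^{-l'-2}$, by (a) and (b). So the partial sums of $y$ are bounded by $2$. Hence $\rho(y)\le4$ and $\|y\|\le4A$, whatever the value of $L$.

On the other hand, by (a) and (b), for each $l$ there are a row $(r,i)\in\mathcal R$ and an interval $I_l\subset(k_{l-1},k_l]$ with $|y_l(r,i,I_l)|\ge3/4$. The other $y_{l'}$ contribute at most $1/4$ in total on $I_l$. So $|y(r,i,I_l)|\ge1/2$ for $l\le L$.

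Take $t\ge t_0$ and $L=4^t|\mathcal R|$. Some row then occurs for at least $4^t$ values of $l$, which gives
\[
4A\ge\|y\|\ge|y|_t\ge\tfrac12(4\theta_{t_0})^t.
\]
This is false for large $t$.
\end{proof}

\begin{cor}\label{cor:block}
Let $Y$ be an infinite dimensional subspace of $X$ and let $\vp>0$. There is a block sequence $(v_k)$ such that for each $u$ in its linear span some $y\in Y$ satisfies $\|y-u\|\le\vp\|u\|$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:thin} we can choose inductively $y_k\in Y$ and a normalized block sequence $(v_k)$ with $\|y_k-v_k\|\le2^{-k}\vp$. If $u=\sum a_kv_k$, then $|a_k|\le\|u\|$ by Remark \ref{rem:basic}(3). So $y=\sum a_ky_k$ will do.
\end{proof}

\begin{defn}
\begin{enumerate}
\item An \emph{$N$-average} is a vector $N^{-1}\sum_{l=1}^Nv_l$, where $v_1<\dots<v_N$ and $\|v_l\|\le2$.
\item Let $C\ge1$. A finite block sequence $(u_k)$ is a \emph{$C$-RIS} (rapidly increasing sequence) if there are positive integers $j_1<j_2<\cdots$ such that, for all $k$,
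\begin{itemize}
\item[(i)] $\|u_k\|\le C$;
\item[(ii)] $|g(u_k)|\le C/m_i$ whenever $1\le i<j_k$ and $g\in\NC_i$;
\item[(iii)] $\sum_{l<k}\|u_l\|_1\le m_{j_k}$.
\end{itemize}
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:av}
\begin{enumerate}
\item The span of every infinite block sequence contains an $N$-average of norm one, for every $N$.
\item Suppose that a subset of $Z_0$ contains, for every $N$, $N$-averages whose supports start arbitrarily late. Then it contains a $4$-RIS of every length.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(v_l)$ be a normalized block sequence, and choose an even $j$ with $n_{j-1}\ge N$. Then $N^{\tau_j}\le n_j$. For $0\le s\le\tau_j$, divide the first $N^{\tau_j}$ vectors into consecutive groups of size $N^s$, and let $M_s$ be the largest norm of the sum of a group. We have $M_0=1$. By Remark \ref{rem:basic}(4),
\[
M_{\tau_j}\ge N^{\tau_j}/m_j>(N/2)^{\tau_j}.
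\]
So $M_s>(N/2)M_{s-1}$ for some $s$. The normalization of a sum attaining $M_s$ is an $N$-average.

(2) Let $u=N^{-1}\sum_lv_l$ be an $N$-average and let $g=m_i^{-1}\sum_{s\le d}g_s\in\NC_i$, where $d\le n_i\le N$. At most $N+d$ pairs $(l,s)$ have $\ran v_l\cap\ran g_s\ne\emptyset$. Hence $|g(u)|\le4/m_i$. Now choose alternately $j_k>j_{k-1}$ satisfying (iii) and an $n_{j_k}$-average $u_k>u_{k-1}$ from the given set.
\end{proof}

The next lemma contains all the upper estimates that we need.

\begin{lem}\label{lem:ris}
Let $(u_k)$ be a $C$-RIS. For an interval $I$ of indices put $u_I=\sum_{k\in I}u_k$. Let $i,j\ge1$.
\begin{enumerate}
\item If $g\in\NC_i$, then $|g(u_I)|\le C(2+|I|/m_i)$.
\item Suppose that $\lambda,R\ge0$ and $\|u_J\|\le C(\lambda|J|+R)$ for all intervals $J$. Then for $g\in\NC_i$,
\[
|g(u_I)|\le C\bigl(\lambda|I|/m_i+n_i(R+1)\bigr).
\]
\item We have $\|u_I\|\le C(|I|/m_j+K_j)$.
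\item If $|g(u_J)|\le C$ for all $g\in\NC_j$ and all intervals $J$, then $\|u_I\|\le C(|I|/m_j^2+K_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k_0$ be the last index with $j_{k_0}\le i$, and put $k_0=0$ if there is none. Each $k>k_0$ contributes at most $C/m_i$, by (ii). The index $k_0$ contributes at most $C$. The indices $k<k_0$ together contribute at most $m_{j_{k_0}}/m_i\le1$, by (iii) and Remark \ref{rem:basic}(2).

(2) Write $g=m_i^{-1}\sum_{l\le d}g_l$ with $d\le n_i$. At most $d$ indices $k$ are such that $\ran u_k$ meets two or more of the sets $\ran g_l$, and each of them contributes at most $C$. The indices $k\in I$ for which $\ran u_k$ meets $\ran g_l$ and no other such set form an interval $I_l$. These intervals are disjoint. Therefore
\[
|g(u_I)|\le Cn_i+m_i^{-1}\sum_{l\le d}C(\lambda|I_l|+R),
\]
and (2) follows.

(3) Call $(\lambda,R)$ \emph{valid} if it satisfies the hypothesis of (2). The pair $(1,0)$ is valid. If $(\lambda,R)$ is valid, then so is
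\[
\bigl(\max\{\lambda/2,\,1/m_j\},\ n_{j-1}(R+2)\bigr).
\]
Indeed, a functional in $\NC_0$ acts on at most one $u_k$. For $g\in\NC_i$ we use (2) when $1\le i<j$, and (1) when $i\ge j$. After $\tau_j$ steps the first entry is $1/m_j$ and the second is at most $(4n_{j-1})^{\tau_j}=K_j$.

(4) Repeat the proof of (3) with $1/m_j^2$ in place of $1/m_j$. Use the extra hypothesis when $i=j$, and use (1) with $m_i\ge m_j^2$ when $i>j$. The same number of steps suffices, since $2^{-\tau_j}=m_j^{-2}$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $j$ be even. For every infinite block sequence there are $u$ in its span and $g\in\NC_j$ such that $\supp g\subset\ran u$, $g(u)=1$, $\|u\|\le24$, and
\begin{equation}\label{eq:exact}
|h(u)|\le\frac{24}{m_{\min\{i,j\}}}\qquad(h\in\NC_i,\ i\ge1,\ i\ne j).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:av} the span contains a normalized $4$-RIS $(u_k)_{k=1}^{n_j}$. Choose $g_k\in\NC$ with $\supp g_k\subset\ran u_k$ and $\re g_k(u_k)\ge1/2$. Put
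\[
g=\frac1{m_j}\sum_kg_k,\qquad u=c\,\frac{m_j}{n_j}\sum_ku_k,
\]
where the scalar $c$ is chosen so that $g(u)=1$. Then $|c|\le2$.

Lemma \ref{lem:ris}(3) and \eqref{eq:par} give $\|u\|\le16$. Let $h\in\NC_i$. If $i<j$, apply Lemma \ref{lem:ris}(2) with $(\lambda,R)=(1/m_j,K_j)$ to get
\[
|h(u)|\le8\,\frac{m_j}{n_j}\Bigl(\frac{n_j}{m_jm_i}+2n_{j-1}K_j\Bigr)
=\frac8{m_i}+\frac{16}{m_j}\le\frac{24}{m_i}.
\]
If $i>j$, Lemma \ref{lem:ris}(1) gives
\[
|h(u)|\le8\,\frac{m_j}{n_j}\Bigl(2+\frac{n_j}{m_j^2}\Bigr)\le\frac{24}{m_j}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:dual}
The dual of $X$ is separable.
\end{cor}

\begin{proof}
We claim that $\|\varphi-\varphi P_t\|\to0$ for every $\varphi\in Z^*$. Otherwise there are $\varphi$ of norm one, $\delta>0$ and a normalized block sequence $(v_l)$ with $\re\varphi(v_l)\ge\delta$ for all $l$. By Lemma \ref{lem:av}(2), for each $j$ there is a $4$-RIS $(u_k)_{k=1}^{n_j}$ consisting of averages of the $v_l$. Lemma \ref{lem:ris}(3) then gives $\delta n_j\le8n_j/m_j$, which is false for large $j$.

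On $c_{00}(\Gamma_t)$ the norm $|\cdot|_t$ is equivalent to the supremum of the moduli of the partial sums in finitely many rows. So $P_tZ$ embeds in a finite direct sum of copies of the space of convergent sequences, and has separable dual. By the claim $Z^*$ is separable, and hence so is $X^*$.
\end{proof}

\section{$X$ is a Hereditarily Indecomposable Banach Space}\label{sec4}

The HI property is a consequence of the following statement about block sequences.

\begin{prop}\label{prop:hi}
Let $j$ be odd and let $(v_k)$ and $(v_k')$ be infinite block sequences. There are $u$ in the span of $(v_k)$ and $u'$ in the span of $(v_k')$ such that
\[
\|u\|,\|u'\|\le24n_j,\qquad\|u+u'\|\ge\frac{n_j}{m_j},\qquad
\|u-u'\|\le\frac{48n_j}{m_j^2}.
\]
\end{prop}

We first deduce that $X$ is HI. Let $Y$ and $Y'$ be infinite dimensional closed subspaces of $X$ and let $j$ be odd. Apply Corollary \ref{cor:block} to both subspaces with $\vp=1/(48m_j^2)$, and then apply Proposition \ref{prop:hi}. We obtain $y\in Y$ and $y'\in Y'$ with $\|y-u\|+\|y'-u'\|\le n_j/m_j^2$. Hence $\|y+y'\|\ge n_j/(2m_j)$ and
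\begin{equation}\label{eq:hi}
\|y-y'\|\le\frac{49n_j}{m_j^2}\le\frac{98}{m_j}\,\|y+y'\|.
\end{equation}
Since $j$ is arbitrarily large, $Y$ and $Y'$ do not form a topological direct sum.

\begin{proof}[Proof of Proposition \ref{prop:hi}]
We choose $(u_k,g_k,E_k)$ for $k=1,\dots,n_j$ by induction. Given the first $k-1$ triples, put
\[
j_k=\sigma\bigl(j,(g_1,E_1),\dots,(g_{k-1},E_{k-1})\bigr).
\]
Apply Lemma \ref{lem:exact}, for the even integer $j_k$, to a tail of $(v_l)$ if $k$ is even and to a tail of $(v_l')$ if $k$ is odd. This gives $u_k>u_{k-1}$ and $g_k\in\NC_{j_k}$. Put $E_k=\ran u_k$. Let $u$ be the sum of the $u_k$ with $k$ even and $u'$ the sum of those with $k$ odd.

Clearly $\|u\|,\|u'\|\le24n_j$. The sequence $(g_k,E_k)_k$ is $j$-special, and $g_k(u_l)=\delta_{kl}$. Testing with $m_j^{-1}\sum_kg_k$ gives $\|u+u'\|\ge n_j/m_j$.

The sequence $((-1)^ku_k)$ is a $24$-RIS with the integers $j_k$. Condition (ii) is \eqref{eq:exact}. Condition (iii) follows from \eqref{eq:sigma}, because $\sum_{l<k}\|u_l\|_1\le24\max E_{k-1}$ for $k>1$.

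We verify the hypothesis of Lemma \ref{lem:ris}(4). Let $J$ be an interval of indices and let
\[
h=\zeta m_j^{-1}\sum_{l=1}^dEh_l\in\NC_j,
\]
where $(h_l,F_l)_{l=1}^d$ is $j$-special. Put $i_l=\sigma(j,(h_1,F_1),\dots,(h_{l-1},F_{l-1}))$, so that $Eh_l\in\NC_{i_l}$. Let $p\le d+1$ be the largest integer such that $(h_l,F_l)=(g_l,E_l)$ for all $l<p$.

For $l<p$ the functional $Eh_l$ vanishes on every $u_k$ with $k\ne l$. Its value on $u_l$ is $1$ if $E_l\subset E$, and $0$ if $E_l\cap E=\emptyset$. There are at most two other values of $l$, each giving at most $24$. The $l\in J$ with $l<p$ and $E_l\subset E$ form an interval, so their alternating signs sum to at most $1$ in modulus. Thus
\[
\Bigl|\sum_{l<p}Eh_l\Bigl(\sum_{k\in J}(-1)^ku_k\Bigr)\Bigr|\le49.
\]

For $l\ge p$, injectivity of $\sigma$ and maximality of $p$ show that $i_l=j_k$ only when $l=k=p$. This pair contributes at most $24$. By \eqref{eq:exact} and \eqref{eq:sigma}, each of the other pairs $(l,k)$ contributes at most $24/n_j^2$, and there are at most $n_j^2$ of them. Altogether
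\[
\Bigl|h\Bigl(\sum_{k\in J}(-1)^ku_k\Bigr)\Bigr|\le\frac{97}{m_j}\le24.
\]
Lemma \ref{lem:ris}(4) and \eqref{eq:par} now give
\[
\|u-u'\|\le24\Bigl(\frac{n_j}{m_j^2}+K_j\Bigr)\le\frac{48n_j}{m_j^2}.\qedhere
\]
\end{proof}

\section{$X$ Fails the Invariant Subspace Property}\label{sec5}

We now isolate the structure from which a transitive operator can be built.

\begin{defn}\label{def:string}
Let $\B$ be a Markushevich basis of a Banach space $Y$. A \emph{string system} is a family of pairwise disjoint finite sequences of distinct elements of $\B$, called \emph{strings}, such that the following hold for every $r\ge1$.
\begin{enumerate}
\item There is a bounded operator $S_r$ on $Y$ which sends each non-last vector of a string of length $r$ to the next vector of that string, and sends every other element of $\B$ to $0$.
\item There is an infinite sequence of distinct strings $(y_{r,0,k},\dots,y_{r,r-1,k})$, $k\ge1$, called \emph{marked}, such that $\sup_k\|y_{r,0,k}\|<\infty$ and the series $\sum_ky^*_{r,r-1,k}(x)$ converges for every $x\in Y$.
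\end{enumerate}
\end{defn}

Here $y^*$ denotes the functional biorthogonal to $y\in\B$. Since $y^*_{r,i,k}=y^*_{r,r-1,k}\circ S_r^{\,r-1-i}$, the series
\[
s^*_{r,i}(x)=\sum_ky^*_{r,i,k}(x)
\]
converges for all $i<r$ and $x\in Y$. Its sum is continuous by the uniform boundedness principle. A weak cluster point $y$ of $(y_{r,0,k})_k$ would have all coordinates zero and $s^*_{r,0}(y)=1$. So a space with a string system is never reflexive.

\begin{thm}\label{thm:crit}
Let $Y$ be a Banach space with a string system, and let $(\alpha_n)$ be a sequence of positive numbers. Then there is a transitive operator $T$ on $Y$ with $\|T^n\|\le\alpha_n$ for all $n\ge1$.
\end{thm}

We show first that this completes the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know that $X$ is HI and has separable dual. Take as strings the sequences $(e_{r,0,k},\dots,e_{r,r-1,k})$, all of them marked. Condition (2) of Definition \ref{def:string} holds by Remark \ref{rem:coord}.

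For condition (1), note that $S_1=0$. For $r\ge2$ put $\kappa_r=\max_{i<r-1}\theta_{i+1}/\theta_i<1$. The map $S_r$ moves the row $(r,i)$ to the row $(r,i+1)$. So Definition \ref{def:levels} gives $|S_rx|_t\le\kappa_r^t|x|_t$ for $x\in c_{00}(\Gamma)$. By \eqref{eq:sandwich},
\[
\|S_rx\|\le\sum_t\kappa_r^t|x|_t\le\frac{\|x\|}{1-\kappa_r}.
\]
Thus Theorem \ref{thm:crit} applies. We may assume that $\alpha_n\le n^{-n}$, so that $T$ is quasinilpotent.

It remains to see that $T$ is strictly singular. Being transitive, $T$ is injective. Being quasinilpotent, it is not bounded below. Hence it is not bounded below on any closed subspace of finite codimension. By \cite[Proposition 2.c.4]{LT}, for every $\vp>0$ there is then an infinite dimensional closed subspace $Y'$ with $\|T|_{Y'}\|\le\vp$. Suppose that $\|Ty\|\ge c\|y\|$ on an infinite dimensional closed subspace $Y$. By \eqref{eq:hi} the unit spheres of $Y$ and $Y'$ are at distance zero, so $c\le\vp$. Hence $c=0$.
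\end{proof}

The rest of this section is the proof of Theorem \ref{thm:crit}. We begin by arranging the basis. Write the sequence
\[
1;\quad2,1;\quad3,2,1;\quad4,3,2,1;\quad\dots
\]
as $(\ell(n))_{n\ge1}$. We call $n$ a \emph{stage} and $\ell(n)$ its \emph{label}. The stages of the group $L,L-1,\dots,1$ form the $L$-th \emph{round}. Let $\nu(\ell)$ be the first stage of the $\ell$-th round. It is also the first stage with label $\ell$. Define integers by
\[
d_0=1,\qquad v_\ell=d_{\nu(\ell)-1},\qquad c_n=2d_{n-1},\qquad d_n=c_n+v_{\ell(n)},
\]
and put $A_n=[d_{n-1},c_n)$. Then $(v_\ell)$ is strictly increasing, $v_1=1$ and $v_2=3$. If $n$ lies in the $L$-th round, then $v_L\le d_{n-1}$.

From now on we keep only the strings whose length is some $v_\ell$. The elements of $\B$ lying in no such string are called \emph{free}. There are infinitely many of them, since no $v_\ell$ equals $2$. Enumerate $\B$ as $(f_j)_{j\ge0}$ in the following way.
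\begin{itemize}
\item If $n$ is the $k$-th stage with label $\ell$, then $(f_{c_n},\dots,f_{d_n-1})$ is the $k$-th marked string of length $v_\ell$.
\item Each unmarked string of length $v_\ell$ occupies consecutive positions of some $A_n$, where $n\ge\nu(\ell)$ is even. Different strings receive different values of $n$.
\item The free vectors fill the remaining positions.
\end{itemize}
Fix numbers $\vp_\ell>0$ with
\begin{equation}\label{eq:eps}
\vp_\ell\Bigl(2+\sup_k\|y_{v_\ell,0,k}\|\Bigr)\le\frac1\ell.
\end{equation}

The operator depends on further parameters $\delta_\ell,\eta_n\in(0,1)$, which will be chosen at the end. For $j\in A_n$ put $\omega_j=\delta_\ell$ if $f_j$ is a non-last vector of a string of length $v_\ell$. Let $A_n'$ be the set of the other $j\in A_n$, and put $\omega_j=\eta_n$ for these. Note that $c_n-1\in A_n'$. Set
\[
\mu_j=\eta_n\prod_{i=d_{n-1}}^{j-1}\omega_i\quad(d_{n-1}\le j\le c_n),\qquad
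\lambda_n=\frac1{\mu_{c_n}}\ge\frac1{\eta_n}.
\]
We identify the linear span of $\B$ with the space of polynomials in $z$ by
\begin{equation}\label{eq:poly}
f_0=1,\qquad f_j=\frac{z^j}{\mu_j}\quad(j\in A_n),\qquad
f_{c_n+i}=\frac{z^i(\lambda_nz^{c_n}-1)}{\vp_\ell\delta_\ell^{\,i}},
\end{equation}
where $\ell=\ell(n)$ and $0\le i<v_\ell$. This is legitimate because $f_j$ has degree $j$. In particular
\begin{equation}\label{eq:q}
q_n:=\lambda_nz^{c_n}=f_0+\vp_{\ell(n)}f_{c_n}.
\end{equation}

Put $\beta_\ell=(\vp_\ell\delta_\ell^{\,v_\ell-1})^{-1}$. Since $z^{d_{n-1}}=\eta_nf_{d_{n-1}}$ for every $n$, multiplication by $z$ acts as follows, where $\ell=\ell(n)$:
\begin{equation}\label{eq:mult}
zf_j=
\begin{cases}
\eta_1f_1,&j=0,\\
\omega_jf_{j+1},&d_{n-1}\le j<c_n-1,\\
\eta_n(f_0+\vp_\ell f_{c_n}),&j=c_n-1,\\
\delta_\ell f_{j+1},&c_n\le j<d_n-1,\\
\beta_\ell\bigl(\lambda_n\eta_{n+1}f_{d_n}-\eta_{\nu(\ell)}f_{v_\ell}\bigr),&j=d_n-1.
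\end{cases}
\end{equation}
We group these terms according to the small parameter that they carry. Let $\gamma_1=1$ and $\gamma_n=\beta_{\ell(n-1)}\lambda_{n-1}$ for $n>1$. Define the finite rank operator
\[
F_n=\gamma_nf^*_{d_{n-1}-1}\otimes f_{d_{n-1}}
+\sum_{j\in A_n',\ j<c_n-1}f_j^*\otimes f_{j+1}
+f^*_{c_n-1}\otimes(f_0+\vp_{\ell(n)}f_{c_n}).
\]
If $n$ is not the first stage of a round, put $D_n=\eta_nF_n$. If $n=\nu(\ell)$, put
\begin{equation}\label{eq:D}
D_n=\eta_nF_n+\delta_\ell S_{v_\ell}-\eta_n\beta_\ell\,s^*_{v_\ell,v_\ell-1}\otimes f_{v_\ell}.
\end{equation}
Each $D_n$ is bounded. By \eqref{eq:mult}, $zf_j=\sum_nD_nf_j$ for every $j$, and this sum has finitely many non-zero terms.

We say that $\eta_n$ belongs to stage $n$ and that $\delta_\ell$ belongs to stage $\nu(\ell)$. The operator $F_n$ involves only parameters of earlier stages. So $\|D_n\|$ can be made as small as we wish by choosing first $\delta_\ell$ (if $n=\nu(\ell)$) and then $\eta_n$.

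Let $T_0=0$ and $T_n=D_1+\dots+D_n$. Let $H_n$ be the span of $\{f_j:j<d_n\}$, that is, the space of polynomials of degree less than $d_n$. Let $a_j$ be $f_j^*$ multiplied by the leading coefficient of the polynomial $f_j$. For $0\le j<v_\ell$ put
\begin{equation}\label{eq:b}
b_{\ell,j}(x)=\frac{s^*_{v_\ell,j}(x)}{\vp_\ell\delta_\ell^{\,j}}
=\sum_{k:\ \ell(k)=\ell}\frac{a_{c_k+j}(x)}{\lambda_k}.
\end{equation}
For a stage $n$ in the $L$-th round, define a bounded operator $Q_n:Y\to H_n$ by
\begin{equation}\label{eq:Q}
Q_nx=\sum_{j<d_n}\Bigl(a_j(x)-\sum_{\ell\le L,\ v_\ell>j}b_{\ell,j}(x)\Bigr)z^j.
\end{equation}
The operators $T_n$ and $Q_n$ depend only on the parameters of the first $n$ stages.

The first lemma says that the high powers of $T_n$ see a vector $x$ only through the polynomial $Q_nx$.

\begin{lem}\label{lem:nil}
Let $n\ge1$. The space $H_n$ is invariant under $T_n$, and $T_n$ acts on it as multiplication by $z$ modulo $z^{d_n}$. Moreover
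\[
T_n^{\,d_{n-1}}=T_n^{\,d_{n-1}}Q_n.
\]
In particular $T_n^{\,d_n}=0$.
\end{lem}

\begin{proof}
For $j<d_n$, all terms of \eqref{eq:mult} occur in $T_n$ except the multiple of $f_{d_n}$ in $zf_{d_n-1}$. That term is a multiple of $z^{d_n}$. This proves the first assertion.

It suffices to check the identity on each $f_j$. Let $n$ lie in the $L$-th round. If $j<d_n$, then $Q_nf_j=f_j$ by \eqref{eq:poly} and \eqref{eq:Q}. So let $j\ge d_n$. Then $F_kf_j=0$ for all $k\le n$.

Suppose first that $f_j$ lies in no marked string of length $v_\ell$ with $\ell\le L$. Then $Q_nf_j=0$. Either $T_nf_j=0$, or $f_j$ lies in an unmarked string of length at most $v_L$, along which $T_n$ acts as a multiple of the shift. In both cases $T_n^{\,v_L}f_j=0$.

Otherwise $j=c_k+i_0$, where $k>n$, $\ell=\ell(k)\le L$ and $i_0<v_\ell$. For $0\le i<v_\ell$ put
\[
w_i=(I-Q_n)f_{c_k+i}=f_{c_k+i}+\frac{z^i}{\vp_\ell\delta_\ell^{\,i}}.
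\]
Since $v_\ell<d_n$, the first assertion and \eqref{eq:D} give $T_nw_i=\delta_\ell w_{i+1}$ for $i<v_\ell-1$, and
\[
T_nw_{v_\ell-1}=-\eta_{\nu(\ell)}\beta_\ell f_{v_\ell}+\beta_\ell z^{v_\ell}=0.
\]
So $T_n^{\,v_L}w_{i_0}=0$. As $v_L\le d_{n-1}$, the identity follows.
\end{proof}

The second lemma says that the polynomials $Q_nx$ cannot all be small in low degrees. It is here that the decreasing order of the labels in each round matters.

\begin{lem}\label{lem:large}
Assume that $\sum_n\lambda_n^{-1}\le1/2$. Let $x\in Y$ be non-zero and let $\ell_0\ge1$. Then there are a stage $n$ with label $\ell_0$ and an integer $j<d_{n-1}$ such that the coefficient of $z^j$ in $Q_nx$ has modulus at least $1/n$.
\end{lem}

\begin{proof}
Suppose not. Write $a_j$ and $b_{\ell,j}$ for the values of these functionals at $x$. For $L\ge\ell_0$ let $n(L)$ be the stage with label $\ell_0$ in the $L$-th round. Then
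\begin{equation}\label{eq:small}
\Bigl|a_j-\sum_{\ell\le L,\ v_\ell>j}b_{\ell,j}\Bigr|<\frac1{n(L)}\qquad(j<d_{n(L)-1}).
\end{equation}

Let $k$ be a stage with label $\ell>\ell_0$, lying in the $L$-th round, and let $i<v_\ell$. Then $k<n(L)$, so
\[
v_L\le d_{k-1}<c_k+i<d_{n(L)-1}.
\]
For $j=c_k+i$ the sum in \eqref{eq:small} is therefore empty, and $|a_{c_k+i}|\le1$. By \eqref{eq:b} it follows that, for every $j$,
\begin{equation}\label{eq:bsum}
\sum_{\ell>\ell_0,\ v_\ell>j}|b_{\ell,j}|\le\sum_k\lambda_k^{-1}\le\frac12.
\end{equation}

Now fix $j$ and let $L\to\infty$ in \eqref{eq:small}. This gives
\begin{equation}\label{eq:fix}
a_j=\sum_{\ell:\ v_\ell>j}b_{\ell,j}.
\end{equation}
If $j\ge v_{\ell_0}$, only labels $\ell>\ell_0$ occur in this sum, so $|a_j|\le1/2$ by \eqref{eq:bsum}. Hence $A=\sup_j|a_j|$ is finite. Inserting \eqref{eq:b} into \eqref{eq:fix} gives
\[
A\le A\sum_k\lambda_k^{-1}\le A/2,
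\]
so $A=0$. Thus $f_j^*(x)=0$ for all $j$, and $x=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We choose the parameters stage by stage, together with numbers $\rho_n>0$ and finite sets $\mathcal P_n$ of polynomials. Put $\rho_0=\min\{1,\alpha_1,\dots,\alpha_{d_1}\}$. At stage $n$, choose its parameters so small that
\begin{equation}\label{eq:choice}
\|D_n\|\le2^{-n}\min_{k<n}\rho_k\qquad\text{and}\qquad\lambda_n\ge2^{n+1}.
\end{equation}
This determines $T_n$ and $Q_n$.

Let $C_n$ be the set of $y\in H_n$ with $\|y\|\le\|Q_n\|$ which have a coefficient of modulus at least $1/n$ in some degree less than $d_{n-1}$. This set is compact. Each $y\in C_n$ can be written as $y=z^ju$ with $j<d_{n-1}$ and $u(0)\ne0$. Let $\tilde u$ be an inverse of $u$ modulo $z^{d_n}$, and put $p=\lambda_nz^{c_n-j}\tilde u$. Then $p$ is divisible by $z^{d_{n-1}}$, and $p(T_n)y=q_n$ by Lemma \ref{lem:nil}. By compactness there is a finite set $\mathcal P_n$ of polynomials divisible by $z^{d_{n-1}}$ such that
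\begin{equation}\label{eq:net}
\min_{p\in\mathcal P_n}\|p(T_n)y-q_n\|\le\vp_{\ell(n)}\qquad(y\in C_n).
\end{equation}
Since $T_n^{\,d_n}=0$, we can choose $\rho_n>0$ so small that every operator $S$ with $\|S-T_n\|\le\rho_n$ satisfies
\begin{equation}\label{eq:rho}
\|p(S)-p(T_n)\|\le\vp_{\ell(n)}\quad(p\in\mathcal P_n),\qquad
\|S^{d_n}\|\le\min_{r\le d_{n+1}}\alpha_r.
\end{equation}
This completes stage $n$.

Put $T=\sum_nD_n$. By \eqref{eq:choice}, $\|T-T_n\|\le\rho_n$ for all $n\ge0$. In particular $\|T\|\le1$. If $d_n\le r<d_{n+1}$, then $\|T^r\|\le\|T^{d_n}\|\le\alpha_r$. For $n\ge1$ the last inequality is \eqref{eq:rho}, and for $n=0$ it follows from the choice of $\rho_0$.

Let $M$ be a non-zero closed invariant subspace of $T$. Take $x\in M$ with $\|x\|=1$, and let $\ell\ge1$. By Lemma \ref{lem:large} there is a stage $n$ with label $\ell$ such that $Q_nx\in C_n$. Choose $p\in\mathcal P_n$ for $y=Q_nx$ as in \eqref{eq:net}. Since $z^{d_{n-1}}$ divides $p$, Lemma \ref{lem:nil} gives $p(T_n)x=p(T_n)Q_nx$. By \eqref{eq:rho}, \eqref{eq:net}, \eqref{eq:q} and \eqref{eq:eps},
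\[
\|p(T)x-f_0\|\le2\vp_\ell+\vp_\ell\|f_{c_n}\|\le\frac1\ell.
\]
As $\ell$ is arbitrary, $f_0\in M$. On the span of $\B$ the operator $T$ is multiplication by $z$. So $M$ contains every polynomial, and $M=Y$.
\end{proof}

\section{Spaces Isomorphic to their Squares}\label{sec6}

To prove Theorem \ref{thm:square} it suffices, by Theorem \ref{thm:crit}, to find a string system in $Y$. We need a way of completing a biorthogonal system.

\begin{lem}\label{lem:ext}
Let $(b_\gamma,b_\gamma^*)$ be a countable biorthogonal system in a Banach space $Y$, and put $N=\bigcap_\gamma\ker b_\gamma^*$. Let $(x_j)$ be dense in $Y$, and let $(\psi_j)\subset Y^*$ separate points. Suppose that $x_j=x_j'+x_j''$ and $\psi_j=\psi_j'+\psi_j''$, where
\begin{enumerate}
\item $x_j'$ lies in the closed span of $(b_\gamma)$, and $x_j''\in N$;
\item $\psi_j'$ vanishes on $N$, and $\psi_j''$ vanishes on every $b_\gamma$.
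\end{enumerate}
Then the system extends to a Markushevich basis of $Y$, and the added vectors lie in $N$.
\end{lem}

\begin{proof}
Let $V$ be the linear span of $(x_j'')$ and $V'$ the linear span of $(\psi_j'')$. A vector of $N$ annihilated by $V'$ is annihilated by every $\psi_j$, so it is zero. A functional in $V'$ which vanishes on $V$ vanishes on every $x_j$, so it is zero. Thus $V$ and $V'$ are spaces of at most countable dimension in separating duality. Markushevich's biorthogonalization (see the proof of \cite[Proposition 1.f.3]{LT}) gives them biorthogonal Hamel bases. Adjoin these to the given system. The result is biorthogonal, its closed span contains every $x_j$, and its functionals separate points by the second sentence of this proof.
\end{proof}

\begin{lem}\label{lem:james}
Every separable non-reflexive Banach space $W$ has a Markushevich basis containing a bounded infinite sequence $(u_k)$ such that $\sum_ku_k^*(x)$ converges for every $x\in W$.
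\end{lem}

\begin{proof}
By the theorem of R.C. James \cite{J}, there are bounded sequences $(u_k)\subset W$ and $(g_k)\subset W^*$ with $g_k(u_l)=1$ for $k\le l$ and $g_k(u_l)=0$ for $k>l$. These relations are preserved on passing to a subsequence. So we may assume that $(g_k)$ has a weak$^*$ limit. This limit vanishes on every $u_l$. After subtracting it, we may assume that $(g_k)$ is weak$^*$ null.

Let $(x_j)$ be dense in $W$ and let $(\psi_j)\subset W^*$ separate points. By a diagonal argument we may further assume that, for every $j$,
\[
\sum_k|g_k(x_j)|<\infty,\qquad\sum_k|\psi_j(u_k-u_{k-1})|<\infty,
\]
where $u_0=0$. Put $u_k^*=g_k-g_{k+1}$. Then $(u_k,u_k^*)$ is biorthogonal, and $\sum_{k\ge l}u_k^*(x)=g_l(x)$ for all $x$ and $l$. Lemma \ref{lem:ext} applies with
\[
x_j'=\sum_ku_k^*(x_j)u_k,\qquad\psi_j'=\sum_k\psi_j(u_k-u_{k-1})g_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
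Split $W$ into two copies of itself, split the second copy again, and continue. This gives infinitely many mutually annihilating projections on $Y$ whose ranges are isomorphic to $W$. So there are operators $J_{r,i}:W\to Y$ and $B_{r,i}:Y\to W$, for $r\ge1$ and $0\le i<r$, such that $B_{r,i}J_{r',i'}$ is the identity if $(r,i)=(r',i')$ and is zero otherwise.

Let $(x_j)$ be dense in $Y$ and let $(\psi_j)\subset Y^*$ separate points. For each $r$ choose a projection $\Pi_r$ on $W$ whose range $W_r$ has finite codimension and such that
\[
\Pi_rB_{r,i}x_j=0\quad\text{and}\quad\psi_jJ_{r,i}\Pi_r=0\qquad(i<r,\ j<r).
\]
This is possible because only finitely many vectors and functionals are involved. The operators
\[
\pi_r=\sum_{i<r}J_{r,i}\Pi_rB_{r,i}
\]
are mutually annihilating projections on $Y$. They satisfy $\pi_rx_j=0$ and $\psi_j\pi_r=0$ for $r>j$.

The space $W_r$ is not reflexive. Let $(w_{r,l},w^*_{r,l})_l$ be a Markushevich basis of $W_r$ given by Lemma \ref{lem:james}. The vectors $J_{r,i}w_{r,l}$ and the functionals $w^*_{r,l}\Pi_rB_{r,i}$ form a biorthogonal system in $Y$. The common kernel of these functionals is $N=\bigcap_r\ker\pi_r$. Lemma \ref{lem:ext} applies with
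\[
x_j'=\sum_{r\le j}\pi_rx_j,\qquad\psi_j'=\sum_{r\le j}\psi_j\pi_r.
\]
So the system extends to a Markushevich basis of $Y$ by vectors of $N$.

Take as strings the sequences $(J_{r,0}w_{r,l},\dots,J_{r,r-1}w_{r,l})$. Mark those which come from the bounded sequence of Lemma \ref{lem:james}. Then condition (2) of Definition \ref{def:string} holds. Condition (1) holds with
\[
S_r=\sum_{i<r-1}J_{r,i+1}\Pi_rB_{r,i}.
\]
Theorem \ref{thm:crit}, with $\alpha_n=n^{-n}$, completes the proof.
\end{proof}

\begin{rem}
It is not enough in Theorem \ref{thm:square} that $Y$ be a finite power of a non-reflexive space. Every operator on a finite power of the complex Argyros--Haydon space is a scalar matrix plus a compact operator. It is therefore polynomially compact and has a non-trivial closed invariant subspace.
\end{rem}

\end{document}
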